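\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Sn}{\mathsf{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}

\title{Causal boundary conditions for the wave operator\\ on Lorentzian manifolds with timelike boundary}
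\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which self-adjoint boundary conditions for the wave operator admit advanced and retarded fundamental solutions with causal support. On a static, globally hyperbolic spacetime with timelike boundary we consider an arbitrary self-adjoint extension of the spatial operator, assuming neither bounded geometry nor a lower bound on the spectrum. We prove that causal Green's operators exist on compactly supported, square integrable sources if and only if the quadratic form of the extension is locally bounded from below and obeys the IMS localization formula with no boundary term. Otherwise there is no finite speed of propagation at all. The same criterion is necessary and sufficient for time-dependent boundary conditions on non-static spacetimes, and it extends to dynamical ones. Among the conditions $\partial_\nu u+\Theta u=0$, it singles out the first order operators $\Theta$ whose leading part is $-i$ times a real vector field of length at most one. For a real field only Robin conditions remain. This corrects and sharpens a theorem of Dappiaggi, Drago and Ferreira.
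\end{abstract}

\section{Introduction}

On a globally hyperbolic spacetime without boundary, the wave operator has exactly one retarded and one advanced Green's operator $\G^\pm$. They are distinguished by the support property
\begin{equation}\label{eq:support}
\supp(\G^\pm f)\subseteq J^\pm(\supp f),
\end{equation}
where $J^\pm$ denote the causal future and past, see \cite{BGP}. In quantum field theory, \eqref{eq:support} is the reason why spacelike separated observables commute. If the spacetime $N$ has a timelike boundary, the Green's operators depend on a boundary condition, and one has to decide which conditions are compatible with \eqref{eq:support}.

For static spacetimes $N=\R\times M$ with $M$ of bounded geometry, this problem was addressed by Dappiaggi, Drago and Ferreira \cite{DDF}. They reduce the wave operator to $\partial_t^2+A$ and label self-adjoint extensions $A_\Theta$ of $A$ by self-adjoint operators $\Theta$ on $L^2(\partial M)$. Their main theorem states that every $A_\Theta$ which is bounded from below has unique Green's operators obeying \eqref{eq:support}. The geometric hypotheses have since been removed for particular boundary conditions. After the work of Ginoux and Murro on Friedrichs systems \cite{GM}, fundamental solutions on all globally hyperbolic spacetimes with timelike boundary were constructed by Contini and Strohmaier for Dirichlet conditions \cite{ConS}, and by Costeri, Dappiaggi and Ju\'arez-Aubry for Robin conditions \cite{CDJ}. Dynamical conditions of Wentzell type on special static backgrounds are studied in \cite{Zahn,DJM}, while the $L^2$ theory of smooth first order boundary conditions is classical \cite{Miy73,Miy75}.

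The support property cannot hold for all $\Theta$. It is known that non-local conditions, such as the periodic one on an interval, can transmit signals instantaneously \cite{MP,BG}. We will see in Example \ref{ex:counter} that the statement of \cite{DDF} fails even for the local, non-negative choice $\Theta=\Delta_{\partial M}$. To our knowledge, necessary and sufficient conditions were available only in special situations. Berman \cite{Berman} treated translation invariant operators on $\R^n$. Kurasov and Posilicano \cite{KP} proved that finitely many point interactions in $\R^3$ have finite speed exactly when they are local, and they raised the problem of interactions carried by non-discrete sets.

The goal of this paper is to give the general criterion. Let $H$ be any self-adjoint extension of $A$, and let $a$ be its form, defined on $D(|H|^{1/2})$. We prove in Theorem \ref{thm:static} that causal Green's operators exist if and only if two conditions hold. The first is that $a$ is bounded from below on the functions supported in any given compact set. The second is that every real $\phi\in C_c^\infty(M)$, whose support may meet $\partial M$, preserves the form domain and satisfies
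\begin{equation}\label{eq:IMS}
a(\phi u,\phi u)-\re a(\phi^2u,u)=\int_M|\dd\phi|^2|u|^2\,\dd\mu .
\end{equation}
In other words, the double commutator $[[H,\phi],\phi]$ receives no contribution from the boundary. We also obtain a dichotomy: if the speed of propagation is finite, then it does not exceed the speed of light.

Next we drop staticity. Theorem \ref{thm:general} shows that a boundary condition given by a time-dependent family of forms is causal if and only if the criterion holds at each time. It applies to all globally hyperbolic spacetimes with timelike boundary and includes dynamical conditions. Finally we solve \eqref{eq:IMS} when the form domain contains the functions which are smooth up to the boundary. The outcome, Theorem \ref{thm:explicit}, is the family
\begin{equation}\label{eq:oblique}
\partial_\nu u+\Theta u=0,\qquad \Theta=-iX-\tfrac i2\dv X+\kappa,\qquad |X|\le1,
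\end{equation}
where $X$ is a real vector field and $\kappa$ a real distribution on $\partial M$. The constant $1$ is attained.

For a semibounded operator, the passage from \eqref{eq:IMS} to finite speed is a variant of the Davies--Gaffney and Phragm\'en--Lindel\"of method of Sikora and Coulhon \cite{Sikora,CouS}. The new steps are the converse, the treatment of operators which are not bounded from below, and the equivalence between a time-dependent problem and its frozen versions. The converse rests on Bernstein's inequality, whose use for bounding commutators is familiar from the spectral theory of automorphism groups.

Two limitations should be stated. First, our sources may reach the boundary. This makes no difference for the semibounded extensions considered in \cite{DDF}. For the others it does, and Example \ref{ex:dbar} shows that Theorem \ref{thm:static} would be false with interior sources only. We do not classify that weaker notion. Second, we do not treat boundary conditions with memory, or with first order time derivatives other than those coming from a kinetic term.

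\vskip .2cm

The paper is organized as follows. Sections \ref{sec:geometry} and \ref{sec:forms} fix the geometric data and introduce localizable forms. Section \ref{sec:abstract} relates such forms to finite propagation speed at an abstract level. Section \ref{sec:main} contains the main result for static spacetimes. We extend it to non-static backgrounds and to dynamical conditions in Section \ref{sec:nonstatic}, and we make it explicit in Section \ref{sec:explicit}.

\subsection{Geometric data}\label{sec:geometry}

Let $(N,h)$ be a globally hyperbolic spacetime with timelike boundary. By \cite[Th.~1.1]{AFS} we can write
$$N=\R\times M,\qquad h=-\beta\,\dd t^2+g_t .$$
Here $M$ is a connected $n$-dimensional manifold with smooth boundary, $\beta>0$ is smooth, $g_t$ is a smooth family of Riemannian metrics, and the slices are Cauchy hypersurfaces. We set $\mathring M=M\setminus\partial M$ and $\D(\mathring M)=C_c^\infty(\mathring M)$, and likewise for $N$. The supports of elements of $C_c^\infty(M)$, $H^1_c(M)$, $L^2_c(M)$ and $L^2_c(N)$ are compact, but they may meet the boundary. Open sets and interiors refer to the topology of $M$.

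Lengths $|\cdot|_t$ of vectors and covectors are measured with the \emph{optical metric} $k_t=\beta^{-1}g_t$. For $c\geq1$ and compact $Z\subset N$, let $J^+_c(Z)$, respectively $J^-_c(Z)$, be the set of points reached from $Z$, forward, respectively backward in time, by Lipschitz curves $s\mapsto(s,x(s))$ with $|\dot x(s)|_s\le c$ almost everywhere. Thus $J^\pm=J_1^\pm$. The only consequence of global hyperbolicity that we use is that $J^\pm(Z)\cap\{|t|\le T\}$ is compact for all $T$.

We consider $P=\square_h+V$, where $\square_h=-\dv_h\operatorname{grad}_h$ and $V\in C^\infty(\mathring N)$ is real. Unless stated otherwise, $V$ may be singular at $\partial N$, as happens after the conformal compactification of anti-de Sitter spacetime. Put
$$\mu_t=\beta^{-1/2}\mathrm{vol}_{g_t},\qquad e_t(v,u)=\int_M\big(k_t^{-1}(\dd\bar v,\dd u)+\beta V\bar vu\big)\dd\mu_t ,$$
and define the elliptic operator $A_t$ by $e_t(v,u)=\int\bar v\,A_tu\,\dd\mu_t$ for $u,v\in\D(\mathring M)$. With $\rho=\dd\mu_t/\dd\mu_0$ one has
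$$\beta P=\rho^{-1}\partial_t\,\rho\,\partial_t+A_t .$$
We construct Green's operators for $\beta P$. Those of $P$ are then $\G^\pm\circ\beta$. We write $\nu$ for the outward $k_t$-unit normal of $\partial M$, and $\mu_t^\partial$ for the boundary measure in the divergence theorem for $\mu_t$ and $\nu$.

We call the problem \emph{static} if $\beta$, $g$ and $V$ do not depend on $t$, and we then drop the subscript. In this case $\beta P=\partial_t^2+A$. Multiplication by $\beta^{(n-1)/4}$ is a unitary map from $L^2(\mu)$ to $L^2(\mathrm{vol}_k)$ which preserves supports and implements the conformal reduction used in \cite{DDF}. Moreover $(t,x)\in J_c^+(Z)$ if and only if $\dist(x,y)\le c(t-s)$ for some $(s,y)\in Z$, where $\dist$ is the length distance of $k$. We write $B_r(E)=\{x\in M\,|\,\dist(x,E)\le r\}$.

\subsection{Localizable quadratic forms}\label{sec:forms}

Here and in Section \ref{sec:abstract}, $k$ is any smooth Riemannian metric and $m$ is any Radon measure on $M$. For a Borel set $E$, we denote by $L^2(E)$ the elements of $L^2(M,m)$ which vanish outside $E$. A compact set $K$ is \emph{regular} if $m(K\setminus\Int K)=0$. Every compact set lies in the interior of a regular one, namely a suitable sublevel set of a proper, continuous, positive function.

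Forms are Hermitian and antilinear in the first entry, and $a[u]=a(u,u)$. If $a$ has domain $Q$, we put $Q_K=Q\cap L^2(K)$. We say that $a$ is \emph{locally bounded from below} if it is bounded from below on $Q_K$ for each compact $K$. A self-adjoint operator $H=H_+-H_-$, with positive and negative parts $H_\pm\ge0$, has the form
$$a[u]=\|H_+^{1/2}u\|^2-\|H_-^{1/2}u\|^2,\qquad Q=D(|H|^{1/2}).$$
Spectral calculus defines $\Cs(t)=\cos(tH^{1/2})$ and $\Sn(t)=H^{-1/2}\sin(tH^{1/2})$. These operators are bounded if $H$ is bounded from below. For real $\phi$ we set, whenever it makes sense,
$$\Gamma_\phi[u]=a[\phi u]-\re a(\phi^2u,u).$$
This expression does not change if a constant is added to $\phi$. For the form $e_t$, the Leibniz rule gives $\Gamma_\phi[u]=\int|\dd\phi|_t^2|u|^2\dd\mu_t$, which is the IMS localization formula \cite[Th.~3.2]{CFKS}.

\begin{definition}\label{def:loc}
A form $a$ with domain $Q\subseteq L^2(M,m)$ is \textbf{localizable} if, for every real $\phi\in C^\infty_c(M)$, one has $\phi Q\subseteq Q$ and
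\begin{equation}\label{eq:L}
\Gamma_\phi[u]\le\int_M|\dd\phi|^2|u|^2\,\dd m\qquad\forall u\in Q.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $a$ is localizable, then $a(u,v)=0$ whenever $\supp u$ is compact and disjoint from $\supp v$.
\item If $a$ is closed, bounded from below, and localizable on a subspace $\mathcal C$ of its domain, then it is localizable on the closure of $\mathcal C$ in the form norm.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim take $\phi=1$ near $\supp u$ and $\phi=0$ near $\supp v$. Then \eqref{eq:L} gives $-\re\big(z\,a(u,v)\big)=\Gamma_\phi[u+zv]\le0$ for all $z\in\mathbb C$.

For the second we may assume $|\phi|<1$, so that $\psi=(1-\phi^2)^{1/2}\in1+C_c^\infty(M)$. On $\mathcal C$,
$$a[\phi u]+a[\psi u]=a[u]+\Gamma_\phi[u]+\Gamma_\psi[u]\le a[u]+C\|u\|^2 .$$
Since $a[\psi u]\ge-C\|u\|^2$, multiplication by $\phi$ is bounded on $\mathcal C$ in the form norm. Both requirements therefore pass to the closure.
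\end{proof}

\section{Finite propagation speed and localizable forms}\label{sec:abstract}

\subsection{From finite speed to localizability}

We use Bernstein's inequality \cite[Th.~11.1.2]{Boas}: if $F$ is entire, of exponential type at most $b$, and $|F|\le B$ on $\R$, then $|F'|\le bB$ on $\R$. The idea is that $2t^{-2}(1-\Cs(t))$ approximates $H$, has size $t^{-2}$, and moves supports by at most $ct$. Each commutator with $\phi$ gains a factor $t$, so the double commutator stays bounded as $t\to0$.

\begin{proposition}\label{prop:nec}
Let $K\subseteq M$ be closed, let $\Omega\subseteq K$ be open and relatively compact in $M$, and let $H$ be self-adjoint on $L^2(K)$, with form $a$ and form domain $Q$. Suppose that there are $c,t_*>0$ such that
$$u\in D(\Cs(t))\quad\text{and}\quad\supp\Cs(t)u\subseteq B_{ct}(\supp u)\qquad\forall u\in L^2(\Omega),\ 0<t\le t_*.$$
Then $H_-1_\Omega$ is bounded. Moreover, for every real $\phi\in C_c^\infty(\Omega)$, one has $\phi Q\subseteq Q$, and there is a real measurable function $\gamma_\phi$ such that
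$$|\gamma_\phi|\le c^2|\dd\phi|^2,\qquad\Gamma_\phi[u]=\int\gamma_\phi|u|^2\dd m\qquad\forall u\in Q.$$
\end{proposition}

\begin{proof}
\emph{Step 1: bounded approximations of $H$.} Write $T_t=2t^{-2}(1-\Cs(t))=T_t^+-T_t^-$, where
$$T_t^+=2t^{-2}\big(1-\cos(tH_+^{1/2})\big),\qquad T_t^-=2t^{-2}\big(\cosh(tH_-^{1/2})-1\big).$$
As functions of $H$, they satisfy $0\le T_t^+\le\min(H_+,4t^{-2})$ and $H_-\le T_t^-\le T_{t_*}^-$, and $T_t^\pm\to H_\pm$ pointwise as $t\to0$. By the closed graph theorem $T^-_{t_*}1_\Omega$ is bounded. Hence so are $H_-1_\Omega$ and $T_t^-1_\Omega$, uniformly for $t\le t_*$. Define
$$R_t=T_t^+-T_t^-1_\Omega-(T_t^-1_\Omega)^*+1_\Omega T_t^-1_\Omega .$$
This operator is bounded and self-adjoint, it agrees with $T_t$ on $L^2(\Omega)$, and $\|R_t-T_t^+\|\le C_0$ with $C_0$ independent of $t$. In particular
\begin{equation}\label{eq:Rprop}
\supp R_tu\subseteq B_{ct}(\supp u)\qquad\forall u\in L^2(\Omega).
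\end{equation}

\emph{Step 2: Bernstein's inequality.} Fix $u\in L^2(K)$, and let $\ell=\ell(t,u)$ be the supremum of $|\dd\phi|$ on $B_{2ct}(\supp u)$. Then $|\phi(x)-\phi(y)|\le ct\ell$ whenever $x,y\in\supp u$ and $\dist(x,y)\le ct$. We claim that the entire function
$$F_t(\zeta)=\big(e^{i\bar\zeta\phi}u,R_te^{i\zeta\phi}u\big)$$
has exponential type at most $ct\ell$.

Cover the range of $\phi$ by finitely many disjoint intervals $I_j$ of length $\delta$, and put $u_j=1_{\phi^{-1}(I_j)}u$. Then $F_t$ is the sum of the terms $(e^{i\bar\zeta\phi}u_j,R_te^{i\zeta\phi}u_l)$. If $\dist(I_j,I_l)>ct\ell$, one of the two intervals does not contain $0$, so one of $u_j,u_l$ lies in $L^2(\Omega)$. The term then vanishes, by \eqref{eq:Rprop} and the symmetry of $R_t$. Each remaining term is at most $\|R_t\|\|u\|^2e^{(ct\ell+2\delta)|\im\zeta|}$ in modulus. As $\delta$ is arbitrary, the claim follows.

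On the real axis $|F_t-2t^{-2}\|u\|^2|\le(2t^{-2}+C_0)\|u\|^2$. Two applications of Bernstein's inequality give
\begin{equation}\label{eq:bern}
|F_t''(\xi)|\le c^2\ell^2(2+C_0t^2)\|u\|^2\qquad\forall\xi\in\R .
\end{equation}

\emph{Step 3: invariance of $Q$.} Let $u\in Q$. By \eqref{eq:bern},
$$F_t(\xi)+F_t(-\xi)\le2F_t(0)+C\xi^2\|u\|^2 ,$$
with $C$ independent of $t$. In addition $F_t(-\xi)\ge-C_0\|u\|^2$ and $F_t(0)\le\|H_+^{1/2}u\|^2+C_0\|u\|^2$. Fatou's lemma yields
$$\|H_+^{1/2}e^{i\xi\phi}u\|^2\le\liminf_{t\to0}\big(e^{i\xi\phi}u,T_t^+e^{i\xi\phi}u\big)\le2\|H_+^{1/2}u\|^2+C(1+\xi^2)\|u\|^2 .$$
Since $e^{i\xi\phi}u-u\in L^2(\Omega)$, we also have $\|H_-^{1/2}e^{i\xi\phi}u\|\le\|H_-^{1/2}u\|+C\|u\|$. Thus $e^{i\xi\phi}u\in Q$, with norm $O(1+|\xi|)$. Choose a Schwartz function $\eta$ such that $\int\eta(\xi)e^{i\xi s}\dd\xi=s$ on the range of $\phi$. Then $\phi u=\int\eta(\xi)e^{i\xi\phi}u\,\dd\xi$ belongs to $Q$.

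\emph{Step 4: the limit $t\to0$.} We have $\frac12F_t''(0)=(u,W_tu)$, where
$$W_t=\phi R_t\phi-\tfrac12(\phi^2R_t+R_t\phi^2).$$
By \eqref{eq:bern} these self-adjoint operators are uniformly bounded. For $u\in Q$, Step 3 gives $\phi u,\phi^2u\in Q\cap L^2(\Omega)$. By dominated convergence,
$$(u,W_tu)=(T_t\phi u,\phi u)-\re(T_t\phi^2u,u)\longrightarrow\Gamma_\phi[u].$$
Hence $W_t$ converges weakly to a bounded self-adjoint operator $W$ which represents $\Gamma_\phi$.

If $u$ and $v$ have disjoint compact supports, \eqref{eq:Rprop} gives $(v,W_tu)=0$ for small $t$. By inner regularity of $m$, it follows that $1_{K\setminus E}W1_E=0$ for all Borel sets $E\subseteq K$. So $W$ commutes with every $1_E$, and it is the multiplication by a bounded real function $\gamma_\phi$. For compactly supported $u$, the limit of \eqref{eq:bern} reads
$$\Big|\int\gamma_\phi|u|^2\dd m\Big|\le c^2\max_{\supp u}|\dd\phi|^2\,\|u\|^2 .$$
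Since $|\dd\phi|$ is continuous, $|\gamma_\phi|\le c^2|\dd\phi|^2$ almost everywhere.
\end{proof}

\subsection{From localizability to unit speed}

The next proof adapts the method of \cite{Sikora,CouS}, with the resolvent in place of the heat semigroup.

\begin{proposition}\label{prop:suff}
Let $K\subseteq M$ be compact and let $H$ be a self-adjoint operator on $L^2(K)$, bounded from below, whose form is localizable. Then $\Sn(t)u$ and $\Cs(t)u$ are supported in $B_{|t|}(\supp u)$ for all $u\in L^2(K)$ and $t\in\R$.
\end{proposition}

\begin{proof}
Let $H\ge-\omega^2$ with $\omega\ge0$, let $u,v\in L^2(K)$, and let $0<r<\dist(\supp u,\supp v)$. By mollifying $\dist(\cdot,\supp u)$, making an affine change and cutting off outside $K$, we find a real $\phi\in C_c^\infty(M)$ with $|\dd\phi|\le1$ on $K$, $\phi\le0$ on $\supp u$ and $\phi\ge r$ on $\supp v$.

For $s\ge\omega+1$ put $\tau=s-\omega-1$, $\psi=e^{\tau\phi}$ and $w=(H+s^2)^{-1}u$. By \eqref{eq:L},
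$$\re(\psi^2w,u)=a[\psi w]-\Gamma_\psi[w]+s^2\|\psi w\|^2\ge(s^2-\omega^2-\tau^2)\|\psi w\|^2\ge\|\psi w\|^2 .$$
Hence $\|\psi w\|\le\|\psi u\|\le\|u\|$, and $|(v,w)|\le e^{-\tau r}\|v\|\|u\|$. On the other hand $(v,w)=\int_0^\infty e^{-st}(v,\Sn(t)u)\dd t$ and $\|\Sn(t)\|\le te^{\omega t}$. It follows that
$$\Phi(s)=\int_0^re^{s(r-t)}(v,\Sn(t)u)\,\dd t$$
is bounded on the positive real axis. It is also entire of exponential type and bounded for $\re s\le0$. The Phragm\'en--Lindel\"of principle, applied in the two remaining quadrants, shows that $\Phi$ is bounded, hence constant. As $\Phi(s)\to0$ for $s\to-\infty$, it vanishes. Thus $(v,\Sn(t)u)=0$ on $[0,r]$. To conclude, recall that $\Sn$ is odd and that $\Cs=\Sn'$.
\end{proof}

The following lemma reduces operators which are not bounded from below to this case.

\begin{lemma}\label{lem:closed}
Let $H$ be a self-adjoint operator on $L^2(M,m)$ whose form $a$ is localizable and locally bounded from below. Then $a$ is closed on $Q_K$ for every compact $K$.
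\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(M)$ be real and equal to $1$ on $K$. Let $\mathcal N$ be the spectral subspace of $H$ for $(-\infty,0)$, and let $L=1+H_-$. For $w\in\mathcal N\cap D(H)$ the two hypotheses give
$$\re(\chi^2w,Lw)=\|\chi w\|^2-a[\chi w]+\Gamma_\chi[w]\le C\|w\|^2 .$$
For any $w\in\mathcal N$ we integrate the derivative of $s\mapsto\|\chi e^{-sL}w\|^2$ and obtain
$$\|\chi w\|^2=2\int_0^\infty\re\big(\chi^2e^{-sL}w,Le^{-sL}w\big)\dd s\le2C\int_0^\infty\|e^{-sL}w\|^2\dd s=C\|L^{-1/2}w\|^2 .$$
Therefore, if $u\in L^2(K)$ and $w\in\mathcal N\cap D(L^{1/2})$,
$$|(u,L^{1/2}w)|=|(u,\chi L^{1/2}w)|\le C^{1/2}\|u\|\|w\| .$$
This means that $\|H_-^{1/2}u\|^2\le C\|u\|^2$. Consequently $a[u]+(2C+1)\|u\|^2$ is equivalent on $Q_K$ to the squared graph norm of $|H|^{1/2}$, for which $Q_K$ is complete.
\end{proof}

\section{Causal fundamental solutions on spacetimes with timelike boundary}\label{sec:main}

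We begin with a static problem. Let $m=\mu$ and let $H$ be any self-adjoint extension of $A|_{\D(\mathring M)}$ in $L^2(M,\mu)$. This includes the operators $A_\Theta$ of \cite{DDF}, for any choice of boundary triple.

\begin{definition}\label{def:static}
A \emph{solution} with source $f\in L^2_c(N)$ is a function $u\in C(\R,L^2(M))$ such that, as distributions on $\R$,
\begin{equation}\label{eq:weak}
\frac{\dd^2}{\dd t^2}(v,u(t))+(Hv,u(t))=(v,f(t))\qquad\forall v\in D(H).
\end{equation}
We say that $H$ has \emph{speed at most $c$} if, for every $f\in L^2_c(N)$, there are solutions $\G^\pm f$ supported in $J_c^\pm(\supp f)$. We call $H$ \textbf{causal} if this holds with $c=1$.
\end{definition}

Let $\Pi_j=1_{[-j,j]}(H)$. If $u$ is a solution, then $\Pi_ju$ solves an ordinary differential equation with the bounded coefficient $H\Pi_j$. Hence
\begin{equation}\label{eq:projected}
\Pi_j\G^\pm f(t)=\int_{\mp\infty}^t\Sn(t-s)\Pi_jf(s)\,\dd s .
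\end{equation}
In particular, a solution which vanishes in the far past, or in the far future, is unique.

\begin{remark}\label{rem:interior}
If $H$ is bounded from below, \eqref{eq:projected} without $\Pi_j$ defines solutions which depend continuously on $f$. Each $f\in L^2_c(N)$ is an $L^2$-limit of elements of $\D(\mathring N)$ supported arbitrarily close to $\supp f$. Thus $H$ is causal as soon as \eqref{eq:support} holds on $\D(\mathring N)$, which is the property considered in \cite{DDF}.
\end{remark}

\begin{theorem}\label{thm:static}
Let $H$ be any self-adjoint extension of $A|_{\D(\mathring M)}$ on a static, globally hyperbolic spacetime with timelike boundary. The following are equivalent:
\begin{enumerate}
\item $H$ is causal;
\item $H$ has speed at most $c$ for some $c<\infty$;
\item the form of $H$ is localizable and locally bounded from below.
\end{enumerate}
In this case equality holds in \eqref{eq:L}. The Green's operators are unique, and
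\begin{equation}\label{eq:green}
\G^\pm f(t)=\int_{\mp\infty}^tH^{-1/2}\sin\big[H^{1/2}(t-s)\big]f(s)\,\dd s .
\end{equation}
For $f\in\D(\mathring N)$ one has $\G^\pm(\partial_t^2+A)f=f$ and $\G^\pm f\in C^\infty\big(\R,\bigcap_jD(H^j)\big)$.
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is trivial.

$2\Rightarrow3$. Let $u\in L^2_c(M)$ and $f(t)=\eta(t)u$, where $0\le\eta\in C_c^\infty(0,\epsilon)$ has integral $1$. For $t>\epsilon$, the right hand side of \eqref{eq:projected} for $\G^+$ is a function of $H$ applied to $\Pi_ju$. At a point $-\lambda^2<0$ this function is at least $\lambda^{-1}\sinh((t-\epsilon)\lambda)$. The left hand side is bounded uniformly in $j$, and $t$ is arbitrary. Hence $u\in D(\exp(tH_-^{1/2}))$ for all $t$.

Consequently $t\mapsto\Sn(t)u$ is of class $C^1$, with derivative $\Cs(t)u$. For $t>\epsilon$ the vector $\G^+f(t)=\int\eta(s)\Sn(t-s)u\,\dd s$ is supported in $B_{ct}(\supp u)$. Letting $\epsilon\to0$ and then differentiating, we find that the same holds for $\Sn(t)u$ and $\Cs(t)u$.

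Proposition \ref{prop:nec} now applies with $K=M$ and arbitrary $\Omega$. The boundedness of $H_-1_\Omega$ gives the local lower bound. Each real $\phi\in C_c^\infty(M)$ preserves $Q$, and $\Gamma_\phi[u]=\int\gamma_\phi|u|^2\dd\mu$. On $\D(\mathring M)$ the form $a$ coincides with $e$, so that
$$\int\gamma_\phi|u|^2\dd\mu=\int|\dd\phi|^2|u|^2\dd\mu\qquad\forall u\in\D(\mathring M).$$
As $\D(\mathring M)$ is dense in $L^2(M)$, we get $\gamma_\phi=|\dd\phi|^2$ almost everywhere, whatever the value of $c$. Thus \eqref{eq:L} holds with equality.

$3\Rightarrow1$. Fix $f$ and $T$. Let $E\subseteq M$ be the projection of $J^+(\supp f)\cap\{t\le T\}$, and choose a regular compact set $K$ with $E\subset\Int K$. By Lemma \ref{lem:closed}, $a$ is closed and bounded from below on $Q_K$. This space contains $\D(\mathring M\cap\Int K)$, so it is dense in $L^2(K)$. Let $\Sn_K$ be the sine function of the associated operator, and put
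$$u(t)=\int_{-\infty}^t\Sn_K(t-s)f(s)\,\dd s,\qquad t<T.$$
This function is continuous with values in $Q_K$, and $\frac{\dd^2}{\dd t^2}(v,u)+a(v,u)=(v,f)$ for all $v\in Q_K$. By Proposition \ref{prop:suff} it is supported in $J^+(\supp f)$.

Take a real $\chi\in C_c^\infty(\Int K)$ equal to $1$ near $E$. If $v\in D(H)$, then $\chi v\in Q_K$, and Lemma \ref{lem:basic} gives $(Hv,u)=a(v,u)=a(\chi v,u)$. Hence \eqref{eq:weak} holds for $t<T$. By uniqueness, the functions obtained for different $T$ fit together and define $\G^+f$. Reversing time gives $\G^-f$.

It remains to prove the last assertions. By the second implication and the closed graph theorem, $\Sn(t)1_K$ is bounded for compact $K$, locally uniformly in $t$. So \eqref{eq:green} follows from \eqref{eq:projected}. For $f\in\D(\mathring N)$ it gives $\partial_t^iH^j\G^\pm f=\G^\pm(\partial_t^iA^jf)$, while $\G^\pm(\partial_t^2+A)f=f$ follows from uniqueness.
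\end{proof}

\begin{remark}
The proof uses only that $\mathring M$ is open and of full measure, and $\partial M$ may be empty. The theorem therefore holds for all self-adjoint extensions of the Laplacian on $C_c^\infty(\R^n\setminus F)$, where $F$ is any closed null set. With the present notion of speed, this identifies the extensions with finite speed in the non-discrete situations brought up in \cite{KP}.
\end{remark}

\begin{example}\label{ex:counter}
Let $\beta=1$ and $V=0$. On $M=[0,1]$ consider the form $a[u]=\|u'\|^2+|u(1)-u(0)|^2$ with domain $H^1(M)$. The associated non-negative extension has the boundary condition
$$\begin{pmatrix}u'(0)\\-u'(1)\end{pmatrix}=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\begin{pmatrix}u(0)\\u(1)\end{pmatrix}.$$
It violates the first statement of Lemma \ref{lem:basic}, so it is not causal.

Next let $M$ be compact with $n\ge2$, and consider the condition $\partial_\nu u+\Delta_{\partial M}u=0$, where $\Delta_{\partial M}\geq0$. Its form is $a[u]=e[u]+\int_{\partial M}|\dd(u|_{\partial M})|^2\dd\mu^\partial$, on the $H^1$-functions with $H^1$-trace. It is non-negative and it vanishes on pairs with disjoint supports. Yet $\Gamma_\phi[u]$ contains the additional term $\int_{\partial M}|\dd(\phi|_{\partial M})|^2|u|^2\dd\mu^\partial$, so this extension has no finite speed.

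By Remark \ref{rem:interior}, both examples contradict the support statement in the main theorem of \cite{DDF}. The energy estimate given there treats the whole boundary of a shrinking region as moving inward at unit speed. The portion lying in $\partial M$ does not move, and the flux through it is not controlled.
\end{example}

\subsection{Non-static backgrounds and dynamical boundary conditions}\label{sec:nonstatic}

Let now $(N,h)$ be arbitrary, as in Section \ref{sec:geometry}. To include dynamical conditions we allow a kinetic term on the boundary, setting
$$m_t=\mu_t+\sigma\mu_t^\partial,\qquad(v,u)_t=\int_M\bar vu\,\dd m_t,\qquad\rho_t=\dd m_t/\dd m_0 .$$
Here either $\sigma=0$, or $\sigma\in C^\infty(\partial N)$ is strictly positive. In the second case $L^2(M,m_t)=L^2(\mathring M)\oplus L^2(\partial M)$, as in \cite{Zahn,DDF}, and sources also have a boundary component.

\begin{definition}\label{def:bc}
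A \textbf{boundary condition} is a space $Q$ with $\D(\mathring M)\subseteq Q\subseteq L^2_c(M,m_0)$, together with forms $a_t$ on $Q$, $t\in\R$, such that:
\begin{enumerate}
\item $a_t(v,u)=(A_tv,u)_t$ for all $v\in\D(\mathring M)$ and $u\in Q$;
\item for each regular compact $K$, the space $Q_K$ is dense in $L^2(K)$, each $a_t$ is closed and bounded from below on $Q_K$, and $t\mapsto a_t$ is $C^1$ in the norm of bounded forms on $Q_K$.
\end{enumerate}
A \emph{solution} with source $f\in L^2_c(N)$ is a function $u$ which, on each compact interval $I$, lies in $C(I,Q_K)\cap C^1(I,L^2(K))$ for some $K$, and which satisfies
\begin{equation}\label{eq:tdep}
\frac{\dd}{\dd t}(v,\dot u)_t+a_t(v,u)=(v,f)_t\qquad\forall v\in Q .
\end{equation}
The terms \emph{speed at most $c$} and \emph{causal} are then used as in Definition \ref{def:static}.
\end{definition}

The topology of $Q_K$ is unambiguous, since closed semibounded forms with the same domain have equivalent norms. No locality of $a_t$ is assumed.

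We recall the variational theory of second order evolution equations, see \cite[Ch.~XVIII, \S5]{DL} and \cite[Ch.~3, \S8]{LM}. Fix a regular $K$, an interval $I=[t_0,t_1]$, a source $f\in L^2(I\times K)$, and data $u_0\in Q_K$, $u_1\in L^2(K)$. There is exactly one $u\in L^\infty(I,Q_K)$ with $\dot u\in L^\infty(I,L^2(K))$ and $u(t_0)=u_0$ such that
\begin{equation}\label{eq:K}
\int_I\big[-\dot\eta\,(v,\dot u)_t+\eta\,a_t(v,u)-\eta\,(v,f)_t\big]\dd t=\eta(t_0)(v,u_1)_{t_0}
\end{equation}
for all $v\in Q_K$ and all $\eta\in C^1(I)$ with $\eta(t_1)=0$. We call it the \emph{$K$-solution}. It lies in $C(I,Q_K)\cap C^1(I,L^2(K))$ and it obeys the energy identity. For large $\lambda$, the energy $\mathcal E(t)=\|\dot u\|_t^2+a_t[u]+\lambda\|u\|_t^2$ is equivalent to the squared norm of $(u,\dot u)$ in $Q_K\times L^2(K)$, and
\begin{equation}\label{eq:energy}
\mathcal E(t)\le e^{C(t-t_0)}\Big(\mathcal E(t_0)+\int_{t_0}^t\|f(s)\|_s^2\,\dd s\Big).
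\end{equation}
A solution of \eqref{eq:tdep} is a $K$-solution on $I$ for large $K$. Hence $\G^\pm f$ are unique whenever they exist.

We compare the time-dependent problem with the frozen ones in both directions. Divide $I$ into $j$ equal subintervals $[s_i,s_{i+1})$, and define $\tau_j$ on each of them in one of two ways:
$$\text{(F)}\quad\tau_j(t)=s_i,\quad\tau(t)=t;\qquad\qquad\text{(R)}\quad\tau_j(t)=t_0+t-s_i,\quad\tau(t)=t_0 .$$
Scheme (F) freezes the coefficients at each step, whereas scheme (R) repeats the first step. In both cases $\tau_j\to\tau$ uniformly.

\begin{lemma}\label{lem:freeze}
Let $u^j$ be obtained from the data $(u_0,u_1)$ by taking, on each subinterval, the $K$-solution for the coefficients $(\cdot,\cdot)_{\tau_j(t)}$ and $a_{\tau_j(t)}$, with $u^j$ and $\rho_{\tau_j}\dot u^j$ continuous at the nodes. Then $u^j$ converges weakly in $L^2(I\times K)$ to the $K$-solution for the coefficients $(\cdot,\cdot)_{\tau(t)}$ and $a_{\tau(t)}$.
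\end{lemma}

\begin{proof}
Estimate \eqref{eq:energy} holds on each subinterval, with a uniform constant. At each node $\tau_j$ jumps by $|I|/j$, so the energy is multiplied by at most $1+C/j$. Since there are fewer than $j$ nodes, $u^j$ is bounded in $L^\infty(I,Q_K)$ and $\dot u^j$ in $L^\infty(I,L^2(K))$. By the matching conditions, $u^j$ satisfies \eqref{eq:K} on the whole of $I$, with coefficients evaluated at $\tau_j(t)$. These converge in norm, uniformly on $I$. Hence every weak-$*$ limit point satisfies \eqref{eq:K} with coefficients evaluated at $\tau(t)$, and it has initial value $u_0$. Uniqueness concludes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
On a globally hyperbolic spacetime with timelike boundary, a boundary condition $(Q,a_t)$ is causal if and only if, for every $t$, the form $a_t$ is localizable with respect to $k_t$ and $m_t$. The Green's operators are then unique. If $\sigma=0$, every boundary condition with finite speed is causal and satisfies \eqref{eq:L} with equality.
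\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $\supp f\subset(t_0,t_1)\times M$. Choose a regular $K$ whose interior contains the projection $E$ of $J^+(\supp f)\cap\{t\le t_1\}$. Let $u$ be the $K$-solution with zero data, and let $u^j$ be given by scheme (F).

Apply Proposition \ref{prop:suff} and Duhamel's formula on each subinterval. They show that $\supp u^j$ lies in the closure of the set $Z_j$ of end points of the future directed Lipschitz curves which start in $\supp f$, satisfy $|\dot x(s)|_{\tau_j(s)}\le1+1/j$, and lie in $K$ at the nodes. For large $j$ these curves stay in a fixed compact neighbourhood of $K$, on which $k_{\tau_j(s)}\to k_s$ uniformly. By the Arzel\`a--Ascoli theorem and the lower semicontinuity of length, every limit point of a sequence $z_j\in Z_j$ belongs to $J^+(\supp f)$. Thus each point outside $J^+(\supp f)$ has a neighbourhood on which $u^j=0$ for large $j$. By Lemma \ref{lem:freeze}, $\supp u\subseteq J^+(\supp f)$.

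Take a real $\chi\in C_c^\infty(\Int K)$ equal to $1$ near $E$. For $v\in Q$ we have $\chi v\in Q_K$, and $a_t(v,u)=a_t(\chi v,u)$ by Lemma \ref{lem:basic}. So $u$ satisfies \eqref{eq:tdep}. Extending by zero to the past and letting $t_1\to\infty$, we obtain $\G^+f$. The construction of $\G^-f$ is symmetric.

\emph{Necessity.} Suppose that the speed is at most $c$. Fix $t_0$ and a relatively compact open set $\Omega$, and measure distances with $k_{t_0}$. Choose a regular $K$ and $\delta>0$ such that $B_{2\delta}(\overline\Omega)\subset\Int K$. Let $c'>c$. By continuity of $k_t$, there is $\epsilon\in(0,\delta/c')$ with the following property. If $I_\epsilon=[t_0,t_0+\epsilon]$ and $E\subseteq B_\delta(\overline\Omega)$ is compact, then
$$J_c^+(I_\epsilon\times E)\cap(I_\epsilon\times M)\subseteq Z_E\doteq\{(t,x)\,|\,t\in I_\epsilon,\ x\in B_{c'(t-t_0)}(E)\}\subseteq I_\epsilon\times K .$$

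We claim that the $K$-solution $u$ on $I_\epsilon$ with $f=0$ and with data $u_0,u_1$ supported in $E$ is supported in $Z_E$. Let $0\le\eta_l\in C_c^\infty(t_0,t_0+\epsilon/l)$ have integral $1$, and put
$$f_l(t)=\rho_{t_0}\rho_t^{-1}\big(\eta_l(t)u_1+\dot\eta_l(t)u_0\big).$$
On $I_\epsilon$ the function $\G^+f_l$ is supported in $Z_E$, so it is the $K$-solution with source $f_l$ and zero data. Let $g\in L^2(I_\epsilon\times K)$ vanish on $Z_E$, and let $w$ be the backward $K$-solution with source $g$ and zero data at $t_0+\epsilon$. For any $K$-solution $z$ with source $f$, the product rule gives
$$\frac{\dd}{\dd t}\big[(w,\dot z)_t-(\dot w,z)_t\big]=(w,f)_t-(g,z)_t .$$
Using this for $z=u$ and for $z=\G^+f_l$, we obtain
$$\int_{I_\epsilon}(g,u)_t\,\dd t=(w(t_0),u_1)_{t_0}-(\dot w(t_0),u_0)_{t_0}=\lim_{l\to\infty}\int_{I_\epsilon}(w,f_l)_t\,\dd t=\lim_{l\to\infty}\int_{I_\epsilon}(g,\G^+f_l)_t\,\dd t=0 ,$$
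which proves the claim.

Now run scheme (R) on $[t_0,t_0+\delta/c']$ with $f=0$, $u_0=0$ and $u_1\in L^2(\Omega)$. For large $j$ each step is shorter than $\epsilon$, and it is a time translate of a $K$-solution starting at $t_0$. The claim and induction on the steps give $\supp u^j(t)\subseteq B_{c'(t-t_0)}(\supp u_1)$. By Lemma \ref{lem:freeze} the same holds for $\Sn_K(t-t_0)u_1$, where $\Sn_K$ is the sine function of the operator defined by $a_{t_0}$ on $Q_K$. Letting $c'\downarrow c$ and differentiating in $t$, we see that this operator satisfies the hypothesis of Proposition \ref{prop:nec} with $t_*=\delta/(2c)$.

Since $\Omega$ and $K$ can be taken arbitrarily large, $Q$ is stable under $C_c^\infty(M)$, and $\Gamma_\phi[u]=\int\gamma_\phi|u|^2\dd m_{t_0}$ with $|\gamma_\phi|\le c^2|\dd\phi|_{t_0}^2$. For $c=1$ this gives \eqref{eq:L}. If $\sigma=0$, then $\D(\mathring M)$ is dense in $L^2(M,m_{t_0})$. As in Theorem \ref{thm:static}, this forces $\gamma_\phi=|\dd\phi|^2_{t_0}$ for any $c$.
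\end{proof}

\begin{example}
Let $V\in C^\infty(N)$. The Dirichlet condition, with $a_t=e_t$ on the elements of $H_c^1(M)$ of zero trace and $\sigma=0$, is causal. For conditions of Wentzell type let $\sigma>0$, let $Q$ consist of the elements of $H^1_c(M)$ with trace in $H^1_c(\partial M)$, and put
$$a_t[u]=e_t[u]+\int_{\partial M}\big(b_t(\dd\bar u,\dd u)+\kappa|u|^2\big)\dd\mu_t^\partial .$$
Here $\kappa$ is smooth and real, and $b_t$ is a smooth family of real scalar products on $T^*\partial M$. The boundary contributes $\int b_t(\dd\phi,\dd\phi)|u|^2\dd\mu_t^\partial$ to the left hand side of \eqref{eq:L}, and $\int\sigma|\dd\phi|^2_t|u|^2\dd\mu^\partial_t$ to the right hand side. As $\partial_\nu\phi$ may vanish, the condition is causal if and only if
$$b_t(\xi,\xi)\le\sigma|\xi|_t^2\qquad\forall t\in\R,\ \xi\in T^*\partial M .$$
The covariant Wentzell condition, built from the wave operator of $\partial N$, is the case of equality. It is therefore causal on every globally hyperbolic spacetime with timelike boundary.
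\end{example}

\subsection{Explicit form of the causal boundary conditions}\label{sec:explicit}

From now on $\sigma=0$ and $V\in C^\infty(N)$.

\begin{theorem}\label{thm:explicit}
Let $(Q,a_t)$ be a boundary condition with $C_c^\infty(M)\subseteq Q$. If it has finite speed, then for every $t$ there are a real distribution $\kappa$ and a real measurable vector field $X$ on $\partial M$, with $|X|_t\le1$ almost everywhere, such that
\begin{equation}\label{eq:explicit}
a_t[u]=e_t[u]+\int_{\partial M}\im(\bar u\,Xu)\,\dd\mu_t^\partial+\langle\kappa,|u|^2\rangle\qquad\forall u\in C_c^\infty(M).
\end{equation}
Conversely, if \eqref{eq:explicit} holds for every $t$, and each element of $Q$ is a limit of smooth functions in some $Q_K$, then the boundary condition is causal.
\end{theorem}

\begin{proof}
By the Leibniz rule, the last two terms of \eqref{eq:explicit} do not contribute to $\Gamma_\phi$. The converse statement thus follows from Lemma \ref{lem:basic} and Theorem \ref{thm:general}. For the direct one, fix $t$ and let $\theta=a_t-e_t$ on $C_c^\infty(M)$.

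\emph{Step 1: $\theta$ is a form on the boundary.} If $u\in C_c^\infty(M)$ vanishes on $\partial M$, it is an $H^1$-limit of functions $u_j\in\D(\mathring M)$ supported in a fixed regular $K$. They form a Cauchy sequence for $a_t$, so they converge to $u$ in $Q_K$. Hence $\theta(u,v)=\lim\theta(u_j,v)=0$, and $\theta$ depends only on boundary values. By the closed graph theorem, the smooth functions supported in $K$ embed continuously in $Q_K$. Therefore $\theta(v,u)=\langle\Theta u,\bar v\rangle$ for a continuous operator $\Theta\colon C_c^\infty(\partial M)\to\D'(\partial M)$.

\emph{Step 2: $\Theta$ has order one.} By Theorem \ref{thm:general}, equality holds in \eqref{eq:L} for $a_t$, as it does for $e_t$. Subtracting, and polarizing in $u$ and in $\phi$, we get
$$[[\Theta,\phi],\psi]=0\qquad\forall\phi,\psi\in C_c^\infty(\partial M).$$
Let $U$ be a small coordinate ball of $\partial M$, with coordinates $y^j$, and let $\chi\in C_c^\infty(\partial M)$ equal $1$ on $U$. Then $D\phi\doteq([\Theta,\phi]\chi)|_U$ satisfies $D(\phi\psi)=\phi D\psi+\psi D\phi$. A derivation is local, and the identity $D\phi=\sum_j(Dy^j)\partial_j\phi$ holds for polynomials, hence for all $\phi$ by continuity. For $u\in C_c^\infty(U)$ we have $\Theta u=Du+u\,\Theta\chi$ on $U$, so that
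$$\theta[u]=\sum_j\langle Dy^j,\bar u\,\partial_ju\rangle+\langle\Theta\chi,|u|^2\rangle .$$
We insert $\bar u\,\dd u=\frac12\dd|u|^2+i\im(\bar u\,\dd u)$ and take real parts. This gives
$$\theta[u]=\langle X,\im(\bar u\,\dd u)\rangle+\langle\kappa,|u|^2\rangle ,$$
with a real distributional vector field $X$ and a real distribution $\kappa$ on $U$. For real $v$, $\phi$ and $\lambda$,
\begin{equation}\label{eq:phase}
\theta[e^{i\lambda\phi}v]=\lambda\langle X\phi,v^2\rangle+\langle\kappa,v^2\rangle .
\end{equation}
Thus $X$ and $\kappa$ are determined by $\theta$, and they are globally defined. The formula for $\theta$ also holds globally, because $\theta[u]=\sum_j\theta[\chi_ju]$ whenever $\sum_j\chi_j^2=1$ on $\supp u$.

\emph{Step 3: the bound on $X$.} Take real $v,\phi\in C_c^\infty(\partial M)$ and set $p=(|\dd\phi|_t^2+\epsilon)^{1/2}$ with $\epsilon>0$. In boundary normal coordinates $(x,y)$ for $k_t$, and with a cutoff $\chi$ equal to $1$ near $x=0$, let
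$$u_\lambda(x,y)=\chi(x)v(y)\exp\big(\pm i\lambda\phi(y)-\lambda p(y)x\big).$$
Integration in $x$ and \eqref{eq:phase} give, as $\lambda\to+\infty$,
$$a_t[u_\lambda]=\lambda\int_{\partial M}v^2\,\frac{p^2+|\dd\phi|_t^2}{2p}\,\dd\mu_t^\partial\pm\lambda\langle X\phi,v^2\rangle+O(1).$$
The left hand side is bounded from below, since the $u_\lambda$ are bounded in $L^2$ and supported in a fixed compact set. Letting $\lambda\to\infty$ and then $\epsilon\to0$, we obtain
$$|\langle X\phi,v^2\rangle|\le\int_{\partial M}v^2|\dd\phi|_t\,\dd\mu_t^\partial .$$
Every non-negative test function is a limit of squares. Hence $|\dd\phi|_t\,\mu_t^\partial\pm X\phi$ are positive measures, and $X\phi$ has a density bounded by $|\dd\phi|_t$. Choosing for $\phi$, locally, the linear functions of the coordinates with rational coefficients, we conclude that $X$ is a measurable vector field with $|X|_t\le1$ almost everywhere.
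\end{proof}

By Green's formula, \eqref{eq:explicit} is the weak formulation of \eqref{eq:oblique}, the divergence being taken with respect to $\mu_t^\partial$. In the static case we can thus read the answer directly from the boundary operator. The next statement covers, for example, properly supported pseudodifferential operators of any order.

\begin{corollary}
Consider a static problem. Let $\Theta$ be a linear operator on $C_c^\infty(\partial M)$, and let $H$ be a self-adjoint extension of the restriction of $A$ to
$$\mathcal C_\Theta=\{u\in C_c^\infty(M)\,|\,\partial_\nu u+\Theta(u|_{\partial M})=0\}.$$
If $H$ has finite speed, then $\Theta$ has the form \eqref{eq:oblique}, with $X$ and $\kappa$ smooth. If in addition $\Theta$ commutes with complex conjugation, then $X=0$ and the condition is of Robin type. Conversely, if $\Theta$ has the form \eqref{eq:oblique} and $A|_{\mathcal C_\Theta}$ is bounded from below, then its Friedrichs extension is causal.
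\end{corollary}

\begin{proof}
In both directions the form $a$ of $H$ is closed and bounded from below on each $Q_K$. In the first one this follows from Theorem \ref{thm:static} and Lemma \ref{lem:closed}. As in Step 1 above, the elements of $C_c^\infty(M)$ which vanish on $\partial M$ lie in $Q$, and they are annihilated by $a-e$. Together with $\mathcal C_\Theta$ they span $C_c^\infty(M)$. So $C_c^\infty(M)\subseteq Q$, and Green's formula gives
$$a(v,u)=e(v,u)+\int_{\partial M}\bar v\,\Theta u\,\dd\mu^\partial\qquad\forall u,v\in C_c^\infty(M).$$
If $H$ has finite speed, then $(Q\cap L^2_c(M),a)$ is a localizable boundary condition, and Theorems \ref{thm:general} and \ref{thm:explicit} yield \eqref{eq:oblique}. The coefficients are smooth because $\Theta$ preserves smoothness and $[\Theta,\phi]=-iX\phi$. The same identity shows that $X=0$ for real $\Theta$. For the converse, $C_c^\infty(M)$ is a form core on which $a$ is localizable, so Lemma \ref{lem:basic} and Theorem \ref{thm:static} apply.
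\end{proof}

Below the threshold $|X|=1$, all smooth coefficients occur, on every spacetime and with no growth restriction. The case $X=0$ of the next result recovers the Robin fundamental solutions of \cite{CDJ}. For the mixed problem in Euclidean domains, compare \cite{Miy75}.

\begin{proposition}
Let $\kappa\in C^\infty(\partial N)$ be real, and let $X$ be a smooth, real, time-dependent vector field on $\partial M$ with $|X|_t<1$ everywhere. Then \eqref{eq:explicit} defines a causal boundary condition on $Q=H_c^1(M)$, and $\G^\pm$ map $C_c^\infty(N)$ into $C^\infty(N)$.
\end{proposition}

\begin{proof}
Near a compact set $I\times K$, extend $\nu$ and $X$ to smooth, $k_t$-orthogonal vector fields $Y$ and $W$ with $|Y|_t\le1$ and $|W|_t\le q$, where $0<q<1$. The divergence theorem, applied to $\bar u\,\big((Wu)Y-(Yu)W\big)$, gives
$$\int_{\partial M}\im(\bar u\,Xu)\,\dd\mu^\partial_t=\int_M\im\big(2\,Y\bar u\,Wu+\bar u\,Ru\big)\dd\mu_t,\qquad R=[Y,W]+(\dv Y)W-(\dv W)Y .$$
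Moreover $2|Yu||Wu|\le q\big(|Yu|^2+q^{-2}|Wu|^2\big)\le q|\dd u|_t^2$. The terms containing $R$ and $\kappa$ are bounded by $C\|u\|\|u\|_{H^1}$. So $a_t$ is bounded and coercive for the $H^1$-norm on $Q_K$, and it is smooth in $t$. Causality follows from Theorem \ref{thm:explicit}.

Smoothness follows from the usual regularity argument. Let $f\in C_c^\infty(N)$, and take $I=[t_0,t_1]$ and $K$ as in the construction of $\G^+f$. Then $w=\rho^{1/2}\G^+f$ solves an equation $\ddot w+L_tw=g$. Here $L_t\colon Q_K\to Q_K'$ is smooth in $t$, Hermitian and coercive, while $g$ is smooth and vanishes near $t_0$. Integrate by parts the source term in the energy identity. This shows that the solution operator $\mathcal S$ with zero data extends to all $r\in C^1(I,Q_K')$ with $r(t_0)=0$, and that $\|\mathcal Sr(t)\|_{Q_K}\le C\int_{t_0}^t\|\dot r\|_{Q_K'}$. Let $\mathcal I$ denote integration from $t_0$. For each $j$, the Volterra equation
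$$z=\mathcal S\Big(g^{(j)}-\sum_{i=1}^j\binom ji L^{(i)}\mathcal I^iz\Big)$$
is solved by iteration in $C(I,Q_K)$, and $\mathcal I^jz=w$ by uniqueness. Hence $w\in C^\infty(I,Q_K)$. Finally, $L_t$ is a coercive variational problem on $H^1$ with smooth coefficients. Elliptic regularity up to $\partial M$, applied inductively to $L_tw=g-\ddot w$ and to its time derivatives, shows that $w$ is smooth. The case of $\G^-$ is symmetric.
\end{proof}

We close with an example at the threshold. It also explains the choice of sources in Definition \ref{def:static}.

\begin{example}\label{ex:dbar}
Let $M=\{(x,y)\in\R^2\,|\,x\ge0\}$ be flat, with $\beta=1$ and $V=0$. For $\kappa\in\R$, let $H_\kappa$ be the extension which, after a Fourier transform in $y$, acts as $-\partial_x^2+\xi^2$ with the condition $u'(0)=(\xi+\kappa)u(0)$. On $C_c^\infty(M)$ its form is \eqref{eq:explicit} with $X=\partial_y$, that is
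$$a[u]=\|\partial_xu+i\partial_yu\|^2+\kappa\int_\R|u(0,y)|^2\dd y .$$
If $\kappa\ge0$, the form is non-negative. The functions with bounded $\xi$-support are a core contained in $H^1(M)$, and the $H^1$-norm dominates the form norm. So $C_c^\infty(M)$ is a core as well. Hence $H_\kappa$ is causal, and the value $|X|=1$ is attained.

Let now $\kappa=-1$. Take $u_\lambda=\chi e^{-\lambda(x+iy)}$, where $\chi\in C_c^\infty(M)$ does not vanish identically on $\partial M$. As $\lambda\to\infty$, we have $\|u_\lambda\|\to0$, while $a[u_\lambda]$ tends to a negative number. So $a$ is not locally bounded from below, and $H_{-1}$ is not causal.

Nevertheless, interior sources propagate causally. The negative spectrum of a fibre consists of the eigenvalue $2\xi-1$, for $\xi<\frac12$, with eigenfunction $e^{-(1-\xi)x}$. Let $u_1\in\D(\mathring M)$ be supported in a closed disc $\mathbb D\subset\{x\ge\delta\}$, $\delta>0$. Its component along the normalized eigenfunction is at most $e^{-(1-\xi)\delta}\|\hat u_1(\cdot,\xi)\|$ in modulus. This decay outweighs the growth $e^{|t|\sqrt{1-2\xi}}$, so $u(t)=\Sn(t)u_1$ exists for all $t$. It vanishes for large $x$, because each fibre is causal.

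The function $(\partial_x+i\partial_y+1)u$ solves the wave equation with Dirichlet conditions and with data supported in $\mathbb D$. Therefore $e^xu(t)$ is holomorphic in $x+iy$ on the connected set $\mathring M\setminus B_{|t|}(\mathbb D)$, and it must vanish there. Partitions of unity subordinated to small discs and Duhamel's formula now give Green's operators on $\D(\mathring N)$ which satisfy \eqref{eq:support}. Thus the local lower bound in Theorem \ref{thm:static} would not be necessary if only interior sources were admitted.
\end{example}

\end{document}
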